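# Horizontal and transverse knots in plane fields that change sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knots tangent or transverse to a contact structure on a 3-manifold do not satisfy the $h$-principle. A generic plane field $\ker\alpha$ that is not contact has points where $\alpha\wedge d\alpha$ changes sign. Our main result is that for such a field the $h$-principle holds in full, for transverse links and for regular horizontal links. This follows from a theorem about the plane field itself: each of its compactly supported homotopies is uniformly approximated by isotopies. A second result identifies the plane fields on a closed 3-manifold whose isotopy class is $C^0$-dense in their homotopy class. They are exactly those that are horizontally connected and are not confoliations. The mechanism is a smooth counterpart of the splitting of a braid into a negative and a positive part, by which Birman and Wrinkle classified holonomic knots.

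## 1 Introduction:

Let $\alpha$ be a smooth nowhere zero 1-form on a connected 3-manifold $M$ without boundary, and let $\xi=\ker\alpha$. All our plane fields are smooth and cooriented. A link $\gamma$, that is, an embedding of finitely many circles, is *horizontal* if $\alpha(\gamma')=0$ and *transverse* if $\alpha(\gamma')>0$. A *contact point* is a point where $\alpha\wedge d\alpha\ne0$. Two assumptions on $\xi$ will concern us.

**(1)** The first ensures that there are many horizontal curves.

- $\xi$ is *bracket-generating*: horizontal vector fields and their iterated brackets span every tangent space.

By Chow's theorem $\xi$ is then *horizontally connected*, meaning that any two points are joined by a piecewise smooth horizontal path.

**(2)** The second ensures that the planes twist in both directions.

- $\xi$ is not a *confoliation*: $M$ has no orientation for which $\alpha\wedge d\alpha\ge0$.

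A generic plane field satisfies (1), and it satisfies (2) unless it is a contact structure. The basic example is the Martinet field $\ker(dz-y^2dx)$ on $\mathbb R^3$, for which $\alpha\wedge d\alpha=2y\,dx\wedge dy\wedge dz$.

A *formal* transverse (resp. horizontal) link is a link $\gamma$ together with a smooth path $F_\sigma$, $0\le\sigma\le1$, of nowhere zero vector fields along it, with $F_0=\gamma'$ and $\alpha(F_1)>0$ (resp. $\alpha(F_1)=0$). Genuine links are those with a constant path. The *$h$-principle* says that the inclusion of genuine links in formal ones is a weak homotopy equivalence for the $C^\infty$ topology. A horizontal link is *regular* if each component contains a contact point. The other horizontal curves can be rigid [ZZ], and it is customary to discard them.

For transverse immersions the $h$-principle was proposed by Gromov [Gr] and proved in [PS] and [Bh]. For embeddings, Martínez-Aguinaga and del Pino obtained the following.

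**Theorem [MP]:** *For a bracket-generating distribution of constant growth on a manifold of dimension at least four, transverse knots and regular horizontal knots satisfy the $h$-principle.*

In dimension three, constant growth means contact. There the $h$-principle fails, by work of Bennequin [Be], Chekanov [Ch], and Birman and Menasco [BM]. It is known to return if one stabilizes the knots [FT], [CdP], or keeps them away from a fixed overtwisted disc (see [CP]). These results leave open what happens for the generic plane fields that are not contact. We show that they are completely flexible.

**Theorem 1.** *Let $\xi$ satisfy (1) and (2), and let $P$ be a compact manifold. Let $\eta_{p,t}$, $(p,t)\in P\times[0,1]$, be a continuous family of plane fields that equal $\xi$ when $t=0$ and outside a compact set. For every $\varepsilon>0$ there is a continuous family of compactly supported diffeomorphisms $\varphi_{p,t}$, with $\varphi_{p,0}=\mathrm{id}$, such that $\varphi_{p,t}^*\xi$ is everywhere $\varepsilon$-close to $\eta_{p,t}$.*

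**Theorem 2.** *For any plane field $\xi$ on a closed connected 3-manifold, the following are equivalent:*

1. *$\xi$ is horizontally connected and is not a confoliation.*
2. *The conclusion of Theorem 1 holds for $\xi$.*
3. *The plane fields isotopic to $\xi$ are $C^0$-dense among those homotopic to $\xi$.*

**Theorem 3.** *If $\xi$ satisfies (1) and (2), then transverse links and regular horizontal links satisfy the $h$-principle.*

So among bracket-generating plane fields only confoliations can have a rigid knot theory. We make no claim about links in confoliations.

The paper is arranged as follows. Section 2 collects background and proves Theorem 0, the local construction on which everything rests. Section 3 proves Theorems 1 and 2 and the transverse half of Theorem 3. Section 4 proves the horizontal half and classifies the horizontal knots of the Martinet field.

**Remark:** The idea comes from Birman and Wrinkle [BW]. Holonomic knots are tangent to $\ker(z\,dx-y\,dy)$, which changes sign across $y=0$, so their crossings are negative on one side and positive on the other. This costs nothing up to isotopy, because by Garside's work every braid is a negative braid times a positive one, and cancelling pairs can be inserted at the interface. Here the braid is replaced by the slope of the plane along a horizontal curve. Any change of slope is an increasing function plus a decreasing one, and Theorem 0 shows that an interface supplies both in unlimited amounts.

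## 2 Background and notation:

Fix a Riemannian metric. The distance $d(\xi,\eta)$ is the uniform distance between unit defining forms. We use these symbols:

- $P$ for a compact manifold of parameters, possibly with boundary.
- $O$ for an open subset of $P\times M$, with slices $O_p$. By default $O=P\times M$.
- $\eta_t=(\eta_{p,t})$ for a *homotopy*: a continuous family of plane fields, independent of $t$ outside a compact subset of $O$.
- $\varphi_t=(\varphi_{p,t})$ for an *isotopy*: a $C^\infty$-continuous family of diffeomorphisms, equal to the identity at $t=0$ and outside a compact subset of $O$.

Call $\eta_t$ *traceable* if for every $\varepsilon>0$ some isotopy satisfies $d(\varphi_t^*\eta_0,\eta_t)<\varepsilon$ for all $p$ and $t$.

**(T1)** A uniform limit of traceable homotopies with a common $\eta_0$ is traceable.

**(T2)** If $\eta_t$ is traceable and $\psi_t$ is an isotopy, then $\psi_t^*\eta_t$ is traceable.

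**(T3)** A concatenation of two traceable homotopies is traceable.

The first is immediate. The others hold because pulling back by a fixed isotopy is uniformly continuous. For (T2) use $\varphi_t\circ\psi_t$. For (T3), first choose $\psi_t$ for the second homotopy. Then choose $\varphi_t$ for the first, as accurately as $\psi_t$ requires, and follow it by $\varphi_1\circ\psi_t$.

We also need four standard facts.

**(A1)** In a *graphical chart* a plane field is the kernel of $\alpha=dz-a\,dx-u\,dy$. Put $X=\partial_x+a\partial_z$ and $Y=\partial_y+u\partial_z$. Then $\alpha\wedge d\alpha=\kappa\,dx\wedge dy\wedge dz$, where $\kappa=Ya-Xu$, and $[Y,X]=\kappa\partial_z$. So the field is bracket-generating at a point exactly when $\kappa$, or one of its iterated derivatives along $X$ and $Y$, is nonzero there. In particular, for a bracket-generating field the zeros of $\kappa$ have finite order and contact points are dense.

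**(A2)** If $W$ is the variation field of a family of horizontal curves $\gamma$, then
$$(\alpha(W))'=d\alpha(\gamma',W).$$
In a graphical chart, the horizontal lifts of the radial segments issuing from a point sweep out a smooth graph, the *radial disc*. If it has no contact point, it is an integral surface. Indeed, $d\alpha(\gamma',\cdot)$ is then a multiple of $\alpha$, so $\alpha(W)$ solves a homogeneous linear equation with initial value zero.

**(A3)** Suppose that a smooth family of plane fields is bracket-generating outside a compact set of parameters and points. Then it becomes bracket-generating after a $C^\infty$-small perturbation supported near that set. This is Thom's transversality theorem: the equations $\kappa=X\kappa=\dots=X^n\kappa=0$ can be solved for $\partial_xu,\dots,\partial_x^{n+1}u$, so they have codimension $n+1$, with $n$ arbitrary.

**(A4)** In a contact 3-manifold, an embedded arc that is horizontal near its ends can be $C^0$-approximated by an embedded horizontal arc that agrees with it near the ends [Ge, Theorem 3.3.1 and its proof].

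**The contributions of Eliashberg and Thurston.** The next two observations are from [ET].

**(E1)** A *flow box* is a compact coordinate box $\bar J\times\bar D$ in which $\partial_x$ is horizontal. Here $J$ is an open $x$-interval and $D$ is open in the $(y,z)$-plane. The plane field there is
$$\ker(\cos\vartheta\,dz-\sin\vartheta\,dy).$$
Where $|\vartheta|<\pi/2$ it is $\ker(dz-u\,dy)$, with $u=\tan\vartheta$ and $\kappa=-u_x$.

Every embedded horizontal arc lies in a flow box with $|\vartheta|<\pi/2$. To build one, take a thin tube with the arc as $x$-axis and $\partial_z$ positively transverse, and replace $z$ by a first integral of $X$. The same tube serves all nearby plane fields, and the box depends smoothly on the field.

**(E2)** On an oriented manifold, a smooth $C^0$-limit of plane fields with $\alpha\wedge d\alpha\ge0$ satisfies the same inequality. For in a flow box the inequality says $u_x\le0$. By comparison of solutions of $z'=u$, the horizontal lift of a small anticlockwise rectangle ends no higher than it starts. This passes to a smooth limit by Gronwall's inequality, and it fails near any point where $\kappa<0$.

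**The contributions of Martinet.** The generic sign change has a normal form [Ma]. We need a weaker one that does not assume genericity.

**(M1)** If $\xi$ satisfies (1) and (2), there is a flow box $R=[-1,1]\times\bar D$ near which
$$\xi=\ker(q\,dz-dy),\qquad q(0,y,z)=0,\qquad xq_x>0\ \text{ for }x\ne0.$$
We call $R$ a *fold box* and its centre $r$ a *fold point*. A fold point has arbitrarily small fold boxes.

To prove this, let $\Sigma$ be the set of points in every neighbourhood of which $\kappa$ takes both signs. It is nonempty, since otherwise the dense set of contact points would orient $M$ and make $\xi$ a confoliation. Choose a point of $\Sigma$ at which the order $n$ of $\kappa$ is least. Some derivative $g$ of $\kappa$ of order $n-1$ has $dg\ne0$ there. So, in a small ball, $\Sigma$ lies in the disc $S=\{g=0\}$.

On each side of $S$ the closures of $\{\kappa>0\}$ and $\{\kappa<0\}$ are disjoint and cover, so only one sign occurs. The two sides have opposite signs. Hence $S\subset\Sigma$, and $\kappa$ is $g^n$ times a unit, with $n$ odd. As $S$ is not an integral surface, it is transverse to $\xi$ at some point $r$. Near $r$ choose coordinates on $S$ with $\xi\cap TS=\ker dy$, and let $x$ be the time of a horizontal flow transverse to $S$. Adjusting the signs of $y$ and $z$ and rescaling $x$ gives (M1).

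**The contributions of Nash and Gromov.** Part 1 below is an instance of convex integration [Gr], with a corrugation formula of the kind used by Theillière [Th]. Splitting a deformation into one-signed pieces, as we do in §3, goes back to Nash [Na]. Part 2 is where the sign change enters.

A *lane* is a flow box with $J=(-3,1)$ in which $\vartheta=\pi/2$ for $x=0$ and $|\vartheta|<\pi/2$ for $x\ne0$. In what follows, $u\circ g$ means $u(g(x),y,z)$.

**Theorem 0:** *Let $(\eta_p)$ be a smooth family of plane fields and let $V\subset P$ be open. Suppose that flow boxes $\bar J\times\bar D\subset O_p$ for $\eta_p$ are given, depending smoothly on $p\in V$.*

1. *Assume that $|\vartheta|<\pi/2$ throughout. Let $g_1,\dots,g_n$ be compactly supported diffeomorphisms of $J$. Let $w_1,\dots,w_n\ge0$ be smooth compactly supported functions on $V\times D$ with sum less than $1$. Then $\ker(dz-u_t\,dy)$ is traceable, where*
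$$u_t=u+t\sum_j w_j\,(u\circ g_j-u).$$
2. *Assume that the boxes are lanes. Let $b\ge0$ be smooth, with compact support in $V\times(-3,0)\times D$. Then $\ker(dz-(u+tb)\,dy)$ is traceable.*

*Both homotopies are stationary wherever the added term vanishes, and outside the boxes.*

**Proof of Theorem 0:** 1. Put $g_0=\mathrm{id}$. Divide the circle $\mathbb R/\mathbb Z$, with coordinate $\tau$, into consecutive intervals of lengths $tw_1,\dots,tw_n$ and a remainder, numbered $0$. Let $\chi_j$ be the indicator function of the $j$-th interval, convolved in $\tau$ with a mollifier of width $\delta$. The $\chi_j$ are smooth in $(p,t,y,z,\tau)$, nonnegative, and have sum $1$. Therefore
$$h=\sum_{j=0}^n\chi_j\,g_j$$
is a diffeomorphism of $J$ for each value of these variables. Outside a set of $\tau$ of measure $O(\delta)$, it equals $g_j$ on the $j$-th interval. Thus
$$\hat u:=\int_0^1u\circ h\,d\tau=u_t+O(\delta).$$
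The function $U=\int_0^\tau(u\circ h-\hat u)\,d\tau$ is periodic in $\tau$ and compactly supported in $V\times J\times D$. Substitute $\tau=Ny$ in $h$ and $U$, and set
$$H(x,y,z)=(h(x),y,z),\qquad G(x,y,z)=(x,y,z+U/N).$$
The map $H$ is a diffeomorphism. So is $G$ for large $N$, since $\partial_zU$ is bounded independently of $N$. Both have compact support and are the identity at $t=0$. Finally,
$$(H\circ G)^*(dz-u\,dy)=dz+(u\circ h-\hat u)\,dy-(u\circ h)\,dy+O(1/N)=dz-\hat u\,dy+O(1/N).$$
Take $\delta$ small and then $N$ large.

2\. We may confine $p$ to a compact subset of $V$. Let $\ell$ be a large integer, put $c=\ell^{-2}$, and replace $y$ by $\tilde y=y+cz$. Then
$$\eta_p=\ker(dz-v\,d\tilde y),\qquad v=\frac{\sin\vartheta}{\cos\vartheta+c\sin\vartheta}.$$
For large $\ell$ the denominator is positive on the whole lane, so part 1 applies in the new coordinates. There is a constant $C$, independent of $\ell$, such that
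$$-C\le v\le 1/c,\qquad v=1/c\ \text{ on } x=0,\qquad |v|\le C\ \text{ for }|x|\ge\tfrac12 .$$
Also $\arctan v\to\vartheta$ uniformly as $\ell\to\infty$.

Let $x_1,\dots,x_n$ be the points of $\ell^{-2}\mathbb Z$ in a fixed compact subinterval of $(-3,0)$ containing the $x$-support of $b$. Choose $g_j$ so that

- it maps $\{|x-x_j|\le\ell^{-1}+\ell^{-2}\}$ onto $[-\frac12,\frac12]$;
- it maps $\{|x-x_j|\le\ell^{-1}\}$ so close to $0$ that $cv>1-\ell^{-1}$ on the image, for all $p,y,z$.

Take $w_j=c\,b(x_j,y,z)/2\ell$. Since $n=O(\ell^2)$, we have $\sum w_j=O(1/\ell)$. At a given $x$, consider
$$\sum_j w_j\,v\circ g_j=\frac1{2\ell}\sum_j b(x_j,y,z)\;c\,v\circ g_j .$$
There are $2\ell$ or $2\ell+1$ grid points within $\ell^{-1}$ of $x$, and each contributes $b(x,y,z)+O(1/\ell)$ to the last sum. At most two more lie within $\ell^{-1}+\ell^{-2}$, and they contribute $O(1)$. Each of the others contributes $O(c)$. The whole expression is therefore $b+O(1/\ell)$.

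By part 1, the homotopy $\ker(dz-v_t\,d\tilde y)$ is traceable, where
$$v_t=(1-O(1/\ell))\,v+tb+O(1/\ell).$$
The function $\arctan(w\tan\vartheta+\beta)$ is the argument of the vector $(\cos\vartheta,\ w\sin\vartheta+\beta\cos\vartheta)$. It is thus uniformly continuous for $|\vartheta|\le\pi/2$, $\frac12\le w\le1$ and bounded $\beta$. Since $d\tilde y\to dy$, our homotopies converge uniformly to $\ker(dz-(u+tb)\,dy)$, including near $x=0$. Now apply (T1). ∎

## 3 The proofs:

**Proof of Theorem 1.** We prove a relative version, which is needed in §4:

> $(*)$ *If every $O_p$ is connected and contains a fixed fold point $r$, then every homotopy with $\eta_{p,0}=\xi$ is traceable.*

*Step 1. Normalizing the homotopy.* By (T1) we may assume that $\eta_t$ is smooth. Use homotopy lifting for $SO(3)\to S^2$ and cut off the resulting linear vector fields. This gives an isotopy $\psi_t$, supported near $r$ and fixing $r$, with $\psi_t^*\eta_t=\xi$ at $r$. By (T2) we may therefore assume that $\eta_t=\xi$ at $r$.

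Linear interpolation of the unit forms in a tiny ball is a $C^0$-small change that makes $\eta_t=\xi$ near $r$. Then (A3) applies. By (T1) we may thus assume that all $\eta_{p,t}$ are bracket-generating and equal $\xi$ near one fold box $R$, with $P\times R\subset O$.

*Step 2. An arc to the fold.* Fix $\eta=\eta_{p,t}$ and $m\in O_p\setminus R$. We claim that $O_p$ contains an embedded horizontal arc through $m$ that meets $R$ exactly in its last segment, the axis $[-1,1]\times\{0\}$.

Call the components of the set of contact points in $O_p\setminus R$ *chambers*. Call two chambers *adjacent* if an embedded horizontal arc in $O_p\setminus R$ joins them. Since $\eta$ has no integral surface, (A2) gives a short radial arc from any point to some chamber. By (E1), parallel arcs join all nearby points to that chamber. The union of the chambers is dense and $O_p\setminus R$ is connected, so any two chambers are related by a finite chain of adjacencies.

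Let $A_0$ be a short horizontal arc through $m$ that ends in a chamber. Let $A_k$ be the axis of $R$, prolonged slightly backwards so that it starts in a chamber. The chain provides horizontal arcs $A_1,\dots,A_{k-1}$ in $O_p\setminus R$ such that $A_{i-1}$ ends in the chamber where $A_i$ starts.

Each intermediate arc lies in a two-parameter family of parallel arcs. By Sard's theorem we can therefore make all the $A_i$ disjoint. Connect consecutive arcs inside their common chambers, in general position, to obtain one smooth embedded arc. Then (A4) makes the connecting pieces horizontal, proving the claim.

*Step 3. Four lanes.* Extend the coordinates of $R$ to a thin tube $T=[-4,1]\times\bar D'\subset O_p$ whose axis is this arc. Arrange that $m=(-2,0,0)$, that $T\cap R=\{x\ge-1\}$, and that $\partial_z$ is positively transverse for $x<0$. The last condition already holds in $R$, where $q>0$ for $x\ne0$.

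Let $\eta'$ be close to $\eta$ and equal to $\xi$ on $R$. Its vector field $X$ equals $\partial_x$ for $-1\le x<0$, so it extends over $T$. Replace $z$ by the first integral of $X$ that equals $z$ on $R$. The orbits near the one through $m$ then form a lane for $\eta'$, whose second coordinate is still $y$.

Next take a compactly supported diffeomorphism of the plane that is a quarter turn near the origin. Shrink it by a factor $\rho$, centre it at $(-2,0)$, and use its first three powers to change the coordinates $(x,y)$. In each case the new line $\{y=0\}$ differs from the old one in a piece of length $O(\rho)$. Its horizontal lift through $m$ therefore has $|z|=O(\rho)$. For small $\rho$ the lift runs through $T$ from $x=-3$ to $x=1$, and we again obtain a lane.

Thus $m$ has a graphical chart $B$, disjoint from $R$, with the following property. Every $\eta'$ that is close to $\eta$ and equals $\xi$ on $R$ has four lanes in $T$ containing $B$. They depend smoothly on $\eta'$, and on $B$ their second coordinates have differentials $\pm dx$ and $\pm dy$.

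Write $\eta'=\ker(dz-a\,dx-u\,dy)$ on $B$. This form is a positive multiple of the defining form used in each lane. Theorem 0(2) therefore gives:

> For a small neighbourhood $V$ of $p$, any smooth family of such fields $\eta'$ over $V$, and any $b\ge0$ with compact support in $V\times B$, the four homotopies $u\mapsto u\pm tb$ and $a\mapsto a\pm tb$ are traceable.

We call these *elementary moves*.

*Step 4. Splitting the homotopy into moves.* Let $\alpha_t$ be the unit form of $\eta_t$. It is independent of $t$ outside a compact set $K\subset O\setminus(P\times R)$. Fix $t_0$ and cover $K$ by finitely many sets $V_i\times B_i$ given by Step 3 for $\eta_{t_0}$. Let $(\chi_i)$ be a subordinate partition of unity on $K$. For $t',t''$ near $t_0$ put
$$\beta_i=\alpha_{t'}+(\chi_1+\dots+\chi_i)(\alpha_{t''}-\alpha_{t'}).$$
These forms lead from $\alpha_{t'}$ to $\alpha_{t''}$, and all are $C^\infty$-close to $\alpha_{t_0}$.

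The passage from $\ker\beta_{i-1}$ to $\ker\beta_i$ adds to each of $a$ and $u$ a $C^\infty$-small function $f$ supported in $\operatorname{supp}\chi_i$. Fix a cutoff $\chi\ge0$ in $V_i\times B_i$ that equals $1$ on this support, and write
$$f=(f+\chi\max|f|)-\chi\max|f| .$$
Both terms are nonnegative and $C^\infty$-small. So the passage consists of four elementary moves, during which the field stays close enough to $\eta_{t_0}$ for Step 3 to apply.

Given $\varepsilon>0$, it follows from (T3) that $t_0$ has a neighbourhood in which any $\eta_{t'}$ and $\eta_{t''}$ are joined by a traceable homotopy within $\varepsilon$ of $\eta_{t_0}$. Subdivide $[0,1]$ finely and concatenate. The result is traceable and lies within $2\varepsilon$ of $\eta_t$. By (T1), this proves $(*)$. ∎

**Remark:** The isotopies cannot in general be $C^0$-small. By (E2), creating a negative contact point inside a positive region requires bringing negative points there from elsewhere.

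**Proof of Theorem 2.** That 2 implies 3 is clear. For the other implications, given a plane field, fix finitely many graphical charts and a radius $\rho$. Choose them so that every point is the centre of a radial disc of radius $\rho$ in some chart, for all $C^0$-nearby plane fields. Allow the centres to range over a fixed open set in each chart. Below, "disc" means one of these open radial discs.

*3 implies 1.* Any homotopy class contains fields with contact points of both signs. So $\xi$ is not a confoliation, by (E2).

Suppose $\xi$ is not horizontally connected. By (A3) and density, isotopic copies $\xi_i$ of $\xi$ converge to a bracket-generating field $\eta$. Use discs adapted to $\eta$. If every disc of $\xi_i$ contained a contact point, Chow's theorem would make all its accessibility classes open, and $\xi_i$ would be horizontally connected. So $\xi_i$ has an integral disc, by (A2).

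These discs are graphs of fixed radius and bounded slope. A subsequence converges uniformly, and then in $C^1$, because the slopes are prescribed by $\xi_i$. The limit is an integral surface of $\eta$, which is impossible.

*1 implies 2.* We first join $\xi$ to a bracket-generating field by a $C^\infty$-small traceable homotopy. The method is to spread non-integrability along horizontal arcs, as Altschuler [Al] and Eliashberg and Thurston [ET] do for confoliations.

*Claim.* Suppose each point of a compact set $K$ lies on an embedded horizontal arc containing a contact point. Then an arbitrarily $C^\infty$-small traceable homotopy makes the field bracket-generating on $K$.

Take a flow box as in (E1) about such an arc, with the given point at $x_0$ and the contact point at $x_1$ on its axis. Then $u_x(x_1,0,0)\ne0$. As $g$ ranges over the compactly supported diffeomorphisms with $g(x_0)=x_1$, the vector
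$$\big(\partial_x^i(u\circ g-u)\big)_{i=1,\dots,4}$$
at $(x_0,0,0)$ ranges over an open subset of $\mathbb R^4$. Choose $g_1,\dots,g_4$ for which these vectors are independent on a compact neighbourhood $B$ of that point.

Apply Theorem 0(1) with $w_j=c_j\chi(y,z)$, where $\chi=1$ over $B$ and the constants $c_j>0$ are small. For each point of $B$, exactly one $(c_1,\dots,c_4)\in\mathbb R^4$ makes the first four $x$-derivatives of $u_1$ vanish there. It depends smoothly on the point, so these values have measure zero. Any other choice makes the field bracket-generating on $B$, by (A1).

The same $B$ serves all nearby fields. Cover $K$ by finitely many such sets and treat them in turn, each change being small enough to preserve what was achieved before. This proves the claim.

Now let $G_0$ be the set of contact points. It is nonempty, since a foliation is not horizontally connected. Let $G_{j+1}$ be the set of centres of discs that meet $G_j$. These sets are open and increasing.

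A point outside $G_1$ has an integral disc, which contains all horizontal paths of some fixed small length issuing from that point. Working backwards along a horizontal path to a contact point, we see that every point lies in some $G_j$. By compactness $M=G_k$ for some $k\ge1$.

If $k\ge2$, there is a compact $K\subset G_1$ whose interior can be reached from every point in $k-1$ steps along discs. This persists under small changes of the field. Apply the claim to $K$. Afterwards a disc that meets $K$ cannot be integral, so it contains a contact point. Hence $M=G_{k-1}$ for the new field. Repeat until $k=1$, and then apply the claim to $K=M$.

The resulting field $\xi'$ satisfies (1), and it satisfies (2) because it is close to $\xi$. Any homotopy starting at $\xi$ is close to one starting at $\xi'$, and the latter is traceable by Theorem 1. Precede it by the small homotopy from $\xi$ to $\xi'$, run in a very short time. Now (T3) and (T1) finish the proof. ∎

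**Proof of Theorem 3 for transverse links.** As in overtwisted contact topology, we move the plane field rather than the link. Let $P$ be a ball, and let $(\gamma_p,F_{p,\sigma})$ be a continuous family of formal transverse links, genuine on $\partial P$. We must deform it to a genuine family, keeping it genuine on $\partial P$. We may assume that it is genuine near $\partial P$.

By homotopy lifting there are automorphisms $A_{p,t}$ of $TM$ along $\gamma_p$ with
$$A_{p,0}=I,\qquad A_{p,t}\gamma_p'=F_{p,t},$$
equal to $I$ wherever the path $F$ is constant. Extend them over $M$ by damping $t$ to zero across a thin tube, and put $\eta_{p,t}=A_{p,t}^{-1}\xi$. The path
$$F^t_{p,\sigma}=A_{p,t}^{-1}F_{p,\,t+\sigma(1-t)}\tag{3.1}$$
begins at $\gamma_p'$ and ends at a vector positively transverse to $\eta_{p,t}$. It is constant when $(p,t)$ lies in
$$E=P\times\{1\}\ \cup\ \partial P\times[0,1].$$

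Take $\varphi_{p,t}$ from Theorem 1, with $\varepsilon$ so small that $F^t_{p,1}$ is also positively transverse to $\varphi_{p,t}^*\xi$. Then $(\varphi_{p,t}\circ\gamma_p,\ d\varphi_{p,t}F^t_{p,\sigma})$ is a family of formal transverse links for $\xi$. It is the given family at $t=0$, and it is genuine on $E$. ∎

This proof uses only the conclusion of Theorem 1, so it also covers every plane field satisfying the conditions of Theorem 2.

## 4 Horizontal knots

Horizontality is not an open condition. After we approximate the plane field, the horizontal lift of a knot will in general fail to close. We correct this inside small balls where the approximation is exact.

### 4.1 Closing up horizontal links

**Proof of Theorem 3 for horizontal links.** Let $(\gamma_p,F_{p,\sigma})$ be a continuous family of formal horizontal links over a ball $P$, genuine and regular near $\partial P$. We make two preliminary deformations, both stationary near $\partial P$.

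First we arrange that every component contains a contact point. By (A1), the non-contact points lie in countably many surfaces, each a regular zero set of a derivative of $\kappa$. By Baire's theorem, a component with no contact point has a subarc in one of them. Tangency of order $n$ to a surface has codimension $n+1$. So smoothing in $p$ and applying transversality away from $\partial P$ removes such components. The formal data follow any small perturbation.

By compactness there are now finitely many open sets $V_i\subset P$ and distinct points $s_i$ of the domain such that $\gamma_p(s_i)$ is a contact point for $p\in\bar V_i$. We choose them so that the $V_i$ belonging to any one component cover $P$.

Second, we make the family genuine near each $s_i$. Use an isotopy in a small ball that fixes $\gamma_p(s_i)$ and turns $\gamma_p'(s_i)$ along the path $F_{p,\sigma}(s_i)$. Shorten that path accordingly, and extend the change of $F$ by homotopy extension. The path is then constant at $s_i$.

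Near $s_i$ the curve now agrees to first order with the horizontal lift of its projection in a graphical chart. Interpolating to this lift on a short interval is a $C^1$-small change. The path $F$ is nearly constant there, and linear interpolation makes it constant.

Let $C_i(p)$ be closed balls of a small fixed radius about the points $\gamma_p(s_i)$. We take them disjoint, meeting $\gamma_p$ only well inside its genuine arcs, and consisting of contact points when $p\in\bar V_i$. Put
$$O=(P\times M)\setminus\bigcup_i\{(p,m):p\in\bar V_i,\ m\in C_i(p)\}.$$
Its slices are connected and contain every fold point.

Construct $\eta_{p,t}$ as in §3, with the change supported in $O$. By $(*)$ there is an isotopy $\varphi_{p,t}$, supported in $O$, such that $\xi'_{p,t}=\varphi_{p,t}^*\xi$ is $\varepsilon$-close to $\eta_{p,t}$. For $e=(p,t)\in E$ the link $\gamma_p$ is horizontal for $\eta_e$.

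*Claim.* For small $\varepsilon$ there is a continuous family $\tilde\gamma_e$, $e\in E$, of regular $\xi'_e$-horizontal links. It equals $\gamma_p$ when $t=0$, and it tends to $\gamma_p$ in $C^1$, uniformly in $e$, as $\varepsilon\to0$.

We treat one component, parametrized by $s\in[0,1]$, with all its $s_i$ in the interior. Choose short disjoint intervals $I_i$ about the $s_i$, with $\gamma_p(I_i)$ in the interior of $C_i(p)$. Choose nonzero bump functions $\beta_i\ge0$ supported in $I_i$, and a partition of unity $(\mu_i)$ subordinate to the $V_i$ of this component.

For $p\in\bar V_i$, let $\nu_i$ be the horizontal unit normal along $\gamma_p(I_i)$ with $d\alpha(\gamma_p',\nu_i)>0$. Put
$$\gamma^c=\exp_{\gamma_p}\Big(c\sum_i\mu_i(p)\,\beta_i\nu_i\Big).$$
Let $Z^\zeta$ be the local flow of the positive unit normal of $\eta_e$. We look for a curve of the form $s\mapsto Z^{\zeta(s)}(\gamma^c(s))$.

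Horizontality for $\xi'_e$ is an equation $\zeta'=f(s,\zeta,c)$, periodic in $s$. As $\varepsilon\to0$, the function $f$ tends uniformly to the corresponding function $f_0$ for $\eta_e$, and $f_0(s,0,0)=0$. Let $T(c)$ and $T_0(c)$ be the values at $s=1$ of the solutions with $\zeta(0)=0$. Then $T_0(0)=0$, and $T\to T_0$ uniformly by Gronwall's inequality.

Both maps are computed by composing the transports across the intervals $I_i$ with $\mu_i(p)>0$ and across the gaps between them. Every transport has positive derivative with respect to its initial value. Across a gap it does not depend on $c$.

Across $I_i$ the two plane fields equal $\xi$. The transport there has the form $\Theta_i(\zeta,\mu_ic)$, where $\Theta_i$ does not depend on $\varepsilon$. By (A2), its derivative in the second variable at $(0,0)$ is the final value of the solution of
$$\omega'=\beta_i\,d\alpha(\gamma_p',\nu_i)+\omega\,d\alpha(\gamma_p',Z)$$
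with initial value $0$. Here $\alpha$ is the unit form. This final value is positive, so $\partial_2\Theta_i>0$ on a fixed neighbourhood of $(0,0)$.

It follows that there is $c_0>0$ such that, for small $\varepsilon$, both $T_0'$ and $T'$ are positive on $[-c_0,c_0]$, and $T(-c_0)<0<T(c_0)$. Thus $T$ has a unique zero $c(e)$ in this interval. It is continuous in $e$, vanishes when $t=0$, and tends uniformly to $0$ with $\varepsilon$.

For $c=c(e)$ the solution $\zeta$ is periodic and $C^1$-small. Doing this on every component gives a link $\tilde\gamma_e$ that is $C^1$-close to $\gamma_p$, and hence embedded. Each component passes through a ball where $\xi'_e$ is contact, so the link is regular. The claim follows.

It remains to keep track of the formal data. Let $v^\perp$ denote the component of a vector $v$ normal to $\xi'_{p,t}$. With $F^t$ as in (3.1), the path
$$F^t_{p,\sigma}-\sigma\,(F^t_{p,1})^\perp$$
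makes $\gamma_p$ a formal horizontal link for $\xi'_{p,t}$, since the correction is $O(\varepsilon)$. At $t=0$ it is the given path. On $E$ it is $\gamma_p'-\sigma(\gamma_p')^\perp$.

The last formula also makes sense for every link $C^1$-close to $\gamma_p$. Use it along the geodesic interpolation from $\gamma_p$ to $\tilde\gamma_e$, and push everything forward by $\varphi_{p,t}$. This shows that the given family is homotopic, relative to its boundary, to the family $\varphi_e\circ\tilde\gamma_e$, $e\in E$, of regular horizontal links for $\xi$. ∎

### 4.2 The knots of the Martinet field

Let $\gamma$ be an oriented knot tangent to $\ker(dz-y^2dx)$. Let $\operatorname{rot}(\gamma)$ be the rotation number of its projection to the $xy$ plane. Let $\operatorname{tb}(\gamma)$ be its linking number with a small push-off along $\partial_z$.

**Proposition 1.** *The space of all horizontal knots for $\ker(dz-y^2dx)$ is weakly homotopy equivalent to the space of formal Legendrian knots in the standard contact $\mathbb R^3$. Two such knots are horizontally isotopic if and only if they have the same oriented knot type, the same $\operatorname{rot}$ and the same $\operatorname{tb}$.*

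**Proof:** The horizontal curves in the plane $y=0$ are straight lines. So every horizontal knot is regular, and Theorem 3 applies.

The Martinet field and the contact structure $\ker(dz-y\,dx)$ are both transverse to $\partial_z$. Prolonging the path $F$ by the vertical segment from one plane to the other is therefore a homotopy equivalence between their spaces of formal knots. It preserves $\operatorname{rot}$ and $\operatorname{tb}$. Formal Legendrian knots in $\mathbb R^3$ are classified by knot type and these two integers [FMP, §3.3]. ∎

As in [BW, Proposition 1], the map $(x,y,z)\mapsto(x,y^2,z)$ identifies the half-space $y>0$ with half of the standard contact $\mathbb R^3$. Place Chekanov's two knots [Ch] there. No horizontal isotopy inside that half-space joins them. By Proposition 1 they are joined by one that is allowed to cross the plane $y=0$.
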